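# A short proof of the minimax lower bound for the invariant density of a jump diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amorino proved a minimax lower bound for pointwise estimation of the invariant density of a continuously observed jump diffusion, over anisotropic Hölder classes in dimension $d\ge3$. We give a short, self-contained proof. Taylor's formula writes the probability flux of the noise as the convolution of a gradient with a finite matrix-valued measure. The main estimate then follows from Minkowski's inequality. The proof does not need the original assumptions of small jumps, finite activity or diagonal dominance. It also gains a logarithmic factor when the second and third smoothness indices differ.

## 1. The theorem

Let $d\ge3$ and consider

$$X_t=X_0+\int_0^t b(X_\tau)\,d\tau+aW_t+Z_t .\tag{1}$$

Here $a$ is an invertible matrix, $W$ is a Brownian motion, and $Z$ is a compensated pure-jump Lévy process. The three objects $X_0,W,Z$ are independent. We assume only that the Lévy measure $\nu$ of $Z$ satisfies

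$$\int |z|^2e^{\varepsilon|z|}\,\nu(dz)\le\Gamma\qquad\text{for some }\varepsilon>0,\ \Gamma<\infty .\tag{2}$$

Fix $1<\beta_1\le\dots\le\beta_d$, $L\in(0,\infty)^d$ and $x_0\in\mathbb R^d$. Let $k_i$ be the largest integer strictly below $\beta_i$. The class $\mathcal H(\beta,L)$ consists of the functions $g$ such that, for all $i$, $0\le k\le k_i$ and $t\in\mathbb R$,

$$\|\partial_i^kg\|_\infty\le L_i,\qquad \|\partial_i^{k_i}g(\cdot+te_i)-\partial_i^{k_i}g\|_\infty\le L_i|t|^{\beta_i-k_i}.$$

For $B>0$, let $\Sigma_B$ be the set of Lipschitz drifts $b$ such that

- $\|b\|_\infty\le B$, and $x\cdot b(x)\le-|x|/B$ for $|x|\ge B$;
- equation (1) has a unique invariant law, with density $\pi_b\in\mathcal H(\beta,2L)$.

Put $\Sigma=\bigcup_B\Sigma_B$. For a set $S$ of drifts, define

$$\mathcal R_T(S)=\inf_{\hat\pi}\ \sup_{b\in S}\ \mathbb E_b\big(\hat\pi-\pi_b(x_0)\big)^2 .$$

The infimum is over measurable functions of $(X_t)_{0\le t\le T}$, and $X$ is stationary. Finally, set

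$$s=\sum_{i\ge3}\frac1{\beta_i}=\frac{d-2}{\bar\beta_3},\qquad \theta=\frac2{2+s}=\frac{2\bar\beta_3}{2\bar\beta_3+d-2},$$

where $\bar\beta_3$ is the harmonic mean of $\beta_3,\dots,\beta_d$.

**Theorem 1.** *There are $B,c>0$, depending only on $d,a,\varepsilon,\Gamma,\beta,L,x_0$, such that for all $T\ge1$,*

$$\mathcal R_T(\Sigma)\ \ge\ \mathcal R_T(\Sigma_B)\ \ge\ c\,T^{-\theta}.$$

*If $\beta_2<\beta_3$, then also $\mathcal R_T(\Sigma_B)\ge c\,(\log T/T)^{\theta}$.*

### Previous results

The bound $\mathcal R_T(\Sigma)\ge cT^{-\theta}$ is the main theorem of Amorino [1, Theorem 2]. There, $\nu$ is the image of a measure $F(z)\,dz$ under an invertible matrix. Besides (2), that theorem assumes that

- $F$ has finite mass and full support, and is dominated by a stable Lévy density;
- the exponential moment in (2) is sufficiently small;
- $aa^{\mathsf T}$ satisfies a diagonal dominance condition.

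The same paper shows that a kernel estimator has risk $O((\log T/T)^\theta)$ [1, Theorem 1].

Amorino and Nualart [4] adapted the construction to $d=1,2$, again with finite activity. For diffusions without jumps, Amorino and Gloter [3] found the exact minimax rate: $(\log T/T)^\theta$ if $\beta_2<\beta_3$, and $T^{-\theta}$ if $\beta_2=\beta_3$. With jumps and $d\ge3$, I know of no proof other than that of [1], and of no lower bound with the logarithm.

### What is new

Theorem 1 contains [1, Theorem 2], removes the three extra assumptions, and extends the logarithm of [3] to jump processes. The main contribution, however, is the proof.

As in [1] and [5], we choose two densities, solve for their drifts, and use Le Cam's two-point method [8, Chapter 2]. In [1] the drift is found by splitting the adjoint generator into $d$ pieces and integrating each along a coordinate half-line. Controlling these integrals takes most of Sections 6 and 7 of that paper. We use a different drift, given by one convolution, with the following effect.

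| Task | In [1] | Here |
|---|---|---|
| Find a drift with a given invariant density | Lemma 1, Proposition 2 | One integration by parts (Step 1) |
| Show that the base drift is admissible | Five-part Assumption Ad, Proposition 3, Lemma 2 | A dilation (Step 2) |
| Compare the two drifts | Proposition 4, by cases inside and outside the bump | One pointwise bound (Step 3) |

In dimension one our drift reduces to a formula of Oechsler [7, Theorem 3.1]. Knopova, Mokanu and Schilling [6] give a different multidimensional formula, based on the Newton potential and singular integrals. The point of ours is that its kernel is a finite measure with an exponential moment.

The proof of Theorem 1 uses no result from these papers. Its only tools beyond calculus and measure theory are Itô's formula, Girsanov's theorem for bounded integrands, and smooth dependence of an ODE on its initial value. Section 5 adds a short proof of the companion upper bound.

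Throughout, $\|\cdot\|_p$ is the norm of $L^p(dx)$, and $C$ denotes constants that do not depend on $T$ or on the bump.

## 2. The two-point bound

Let $b,b'$ be bounded and Lipschitz, and let $X$ solve (1) with drift $b$. Put $u=a^{-1}(b'-b)$ and

$$D=\exp\Big(\int_0^Tu(X_t)\cdot dW_t-\frac12\int_0^T|u(X_t)|^2dt\Big).\tag{3}$$

Apply Girsanov's theorem conditionally on $(X_0,Z)$. Under $D\cdot\mathbb P$, the process $W-\int_0^\cdot u(X_t)\,dt$ is a Brownian motion on $[0,T]$ independent of $(X_0,Z)$, and the law of $(X_0,Z)$ is unchanged. Since (1) is uniquely solvable path by path, $X$ then has the law of the solution with drift $b'$.

**Lemma 1.** *Let $b_0,b_1$ be bounded Lipschitz drifts with invariant densities satisfying $\pi_1\ge\pi_0/2>0$. Put $\Delta=|\pi_1(x_0)-\pi_0(x_0)|$. Then*

$$\mathcal R_T(\{b_0,b_1\})\ge\frac{\Delta^2}8\exp\Big(-\frac T2\int|a^{-1}(b_1-b_0)|^2\,\pi_0\Big).$$

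*Proof.* Take $b=b_0$ and $b'=b_1$ in (3). The density $\Lambda=\frac{\pi_1}{\pi_0}(X_0)\,D\ge D/2$ turns the first stationary solution into the second. Let $R_0,R_1$ be the two risks of an estimator $\hat\pi$. The triangle and Cauchy–Schwarz inequalities give

$$\Delta\,\mathbb E_{b_0}\sqrt\Lambda\le\sum_{j=0,1}\mathbb E_{b_0}\big[|\hat\pi-\pi_j(x_0)|\sqrt\Lambda\,\big]\le\sqrt{R_0}+\sqrt{R_1}.$$

By Jensen's inequality and stationarity,

$$\big(\mathbb E_{b_0}\sqrt\Lambda\big)^2\ge\tfrac12\exp(\mathbb E_{b_0}\log D)=\tfrac12\exp\Big(-\frac T2\int|u|^2\pi_0\Big).\qquad\square$$

## 3. Proof of Theorem 1

The risk is nonincreasing in $T$, so it suffices to treat large $T$.

### Step 1. A drift with a prescribed invariant density

Define a measure $M$ on $\mathbb R^d$, with values in the positive semidefinite matrices, by

$$\int\psi\,dM=\tfrac12aa^{\mathsf T}\psi(0)+\int\!\!\int_0^1(1-t)\,zz^{\mathsf T}\,\psi(tz)\,dt\,\nu(dz).$$

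Let $m$ be its trace. Then, for vector fields $v$,

$$\Big|\int M(dy)\,v(y)\Big|\le\int|v|\,dm,\qquad \int e^{\varepsilon|y|}\,m(dy)\le\tfrac12\big(\operatorname{tr}aa^{\mathsf T}+\Gamma\big).\tag{4}$$

Apply Taylor's formula to $f(x+z)-f(x)-z\cdot\nabla f(x)$. For $f\in C_b^2$, the generator of (1) becomes

$$Af(x)=b(x)\cdot\nabla f(x)+\sum_{i,j}\int\partial_i\partial_jf(x+y)\,M_{ij}(dy).$$

Define

$$Jg(x)=\int M(dy)\,\nabla g(x-y).$$

If $\pi$ and $\nabla\pi$ are integrable, Fubini's theorem and one integration by parts give

$$\int (Af)\,\pi=\int\nabla f\cdot(b\pi-J\pi),\qquad f\in C_b^2.\tag{5}$$

So the drift to take is $b=J\pi/\pi$.

Call a smooth positive probability density $\pi$ *tame* if $\partial^n\pi/\pi$ is bounded for every multi-index $n$, and $e^{-\varepsilon|y|}\pi(x-y)/\pi(x)$ is bounded in $(x,y)$.

**Lemma 2.** *If $\pi$ is tame, then $b=J\pi/\pi$ and all its derivatives are bounded, and $\pi(x)\,dx$ is the unique invariant law of (1).*

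*Proof.* By (4) and tameness, $\partial^n(J\pi)/\pi$ is bounded for every $n$. The quotient rule gives the first claim.

*Invariance.* Let $X^x$ be the solution started at $x$, and let $P_t$ be the semigroup. The process $Y=X^x-aW-Z$ solves the ODE $\dot Y=b(Y+aW+Z)$. By Gronwall's lemma, the first two derivatives of $x\mapsto X_t^x$ have deterministic bounds. Hence $P_t$ preserves $C_b^2$.

For $f\in C_b^2$, Itô's formula gives $P_tf-f=\int_0^tP_\tau Af\,d\tau$, so $t\mapsto\int(P_tf)\,\pi$ is continuous. The same formula applied to $P_tf$ shows that its right derivative is $\int(AP_tf)\,\pi$. This vanishes by (5). The function is therefore constant, and $\pi$ is invariant.

*Uniqueness.* By (3) with $b'=0$, the law of $X_1^x$ is equivalent to that of $x+aW_1+Z_1$, and hence to Lebesgue measure. So every nonzero finite $P_1$-invariant measure is equivalent to Lebesgue measure.

Let $\xi$ be the difference of two invariant laws. Then $\xi^\pm P_1\ge(\xi P_1)^\pm=\xi^\pm$, and the masses agree, so $\xi^+$ and $\xi^-$ are $P_1$-invariant. They are mutually singular and have equal mass, so both vanish. $\square$

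### Step 2. The first hypothesis

Let $V(x)=\sqrt{1+|x|^2}$. Both $V$ and $\nabla V$ are $1$-Lipschitz, and all derivatives of $V$ of positive order are bounded. For $0<\eta\le\min(1,\varepsilon)$, put

$$\pi_0(x)=\eta^de^{-V(\eta x)}\Big/\int e^{-V}.$$

Then, with constants independent of $\eta$,

$$e^{-\eta|y|}\le\frac{\pi_0(x-y)}{\pi_0(x)}\le e^{\eta|y|},\qquad|\partial^n\pi_0|\le C_n\pi_0\le C_n'\eta^d.\tag{6}$$

Thus $\pi_0$ is tame, and $\pi_0\in\mathcal H(\beta,L)$ for small $\eta$. Its drift is

$$b_0(x)=\frac{J\pi_0(x)}{\pi_0(x)}=-\eta\int M(dy)\,\frac{\pi_0(x-y)}{\pi_0(x)}\,(\nabla V)(\eta x-\eta y).$$

The integrand differs from $(\nabla V)(\eta x)=\eta x/V(\eta x)$ by at most

$$(e^{\eta|y|}-1)+\eta|y|\le(2\eta/\varepsilon)\,e^{\varepsilon|y|}.$$

By (4), with $C$ independent of $\eta$,

$$\Big|b_0(x)+\eta\,M(\mathbb R^d)\frac{\eta x}{V(\eta x)}\Big|\le C\eta^2 .$$

Let $\lambda>0$ be the least eigenvalue of $\frac12aa^{\mathsf T}$, so that $M(\mathbb R^d)\ge\lambda I$. For small $\eta$ and $|x|\ge1/\eta$,

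$$x\cdot b_0(x)\le-\eta\Big(\frac\lambda{\sqrt2}-C\eta\Big)|x|\le-\frac{\eta\lambda}2|x|.\tag{7}$$

Fix $\eta$ so that (7) holds and $\pi_0\in\mathcal H(\beta,L)$.

### Step 3. The cost of a perturbation

Let $g\ge0$ be smooth and supported in $Q=x_0+[-1,1]^d$, with $\int g\le1$. Put

$$\pi_1=\frac{\pi_0+g}{1+\int g},\qquad b_1=\frac{J\pi_1}{\pi_1}.$$

Then $\pi_1\ge\pi_0/2$. Also $\pi_1$ is tame, because every $\partial^ng/\pi_0$ is bounded. Since $J$ is linear and $J\pi_0=b_0\pi_0$,

$$b_1-b_0=\frac{Jg-g\,b_0}{\pi_0+g}.\tag{8}$$

If $x-y\in Q$, then (6) gives $1/\pi_0(x)\le e^{\varepsilon|y|}/\min_Q\pi_0$. Hence, for every $x$,

$$|b_1-b_0|(x)\le Cg(x)+C\int|\nabla g(x-y)|\,e^{\varepsilon|y|}\,m(dy).$$

By (4), the last term is a convolution with a finite measure. Moreover $\|g\|_p\le2\|\partial_1g\|_p$, because $g$ is supported in $Q$. Minkowski's inequality gives the main estimate:

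$$\boxed{\ \|b_1-b_0\|_p\le C\,\|\nabla g\|_p\qquad(p=2,\infty).\ }\tag{9}$$

### Step 4. The bump

Fix a smooth $\varphi:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. For $0<\delta\le1$, put $h_i=\delta^{1/\beta_i}$. Then $h_1\le\dots\le h_d\le1$ and $h_3\cdots h_d=\delta^s$. For $r\in[h_2,h_3]$, define

$$g_r(x_0+x)=\kappa\delta\prod_{i=1}^d\varphi(x_i/w_i),\qquad (w_1,\dots,w_d)=(r,r,h_3,\dots,h_d).$$

We have $h_i\le w_i\le1$. By scaling, the derivatives of $g_r$ up to order $k_i$ in direction $i$, and the corresponding Hölder seminorm, are at most $C\kappa\delta w_i^{-\beta_i}\le C\kappa$. So for a small constant $\kappa>0$, the function $g=g_r$ satisfies

$$g\in\mathcal H(\beta,L),\qquad g(x_0)=\kappa\delta,\qquad \int g\le C\delta^{1+s},\qquad\|\nabla g\|_\infty\le C\delta^{1-1/\beta_2}.\tag{10}$$

Its support has volume at most $2^dr^2\delta^s$, and $r\le w_i$, so

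$$\|\partial_ig_r\|_2^2\le C\delta^{2+s}(r/w_i)^2\le C\delta^{2+s}.\tag{11}$$

Now take any smooth $g\ge0$ supported in $Q$ that satisfies (10), with $\delta$ small. Then $\int g\le1$ and $\pi_1\in\mathcal H(\beta,2L)$. Since $\beta_2>1$, estimate (9) with $p=\infty$ gives $\|b_1-b_0\|_\infty\le\eta\lambda/4$. By (7) and Lemma 2, both drifts lie in $\Sigma_B$ for some $B$ independent of $\delta$. Furthermore,

$$\pi_1(x_0)-\pi_0(x_0)=\frac{\kappa\delta-\pi_0(x_0)\int g}{1+\int g}\ge\frac{\kappa\delta}2 .$$

As $\pi_0$ is bounded, Lemma 1 and (9) with $p=2$ yield

$$\mathcal R_T(\Sigma_B)\ge\frac{\kappa^2\delta^2}{32}\exp\big(-CT\|\nabla g\|_2^2\big).\tag{12}$$

Choose $g=g_{h_3}$ and $\delta=T^{-1/(2+s)}$. By (11) the exponent is bounded, so

$$\mathcal R_T(\Sigma_B)\ge c\,\delta^2=c\,T^{-\theta}.$$

This proves the first assertion, and with it [1, Theorem 2].

### Step 5. The logarithm

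The last bound in (11) does not depend on $r$, so we can gain by averaging over scales. This is a dyadic form of the classical logarithmic cutoff in the plane; the gain was first obtained, without jumps, in [3]. Put

$$N=1+\lfloor\log_2(h_3/h_2)\rfloor,\qquad g=\frac1N\sum_{k=0}^{N-1}g_{2^{-k}h_3}.$$

Averaging preserves (10), so (12) still holds.

For $i=1,2$, the function $\partial_ig_r(x_0+x)$ vanishes unless $r/2<\max(|x_1|,|x_2|)<r$. These sets are disjoint for the $N$ chosen scales, so (11) gives $\|\partial_ig\|_2^2\le C\delta^{2+s}/N$.

For $i\ge3$, (11) and the triangle inequality give $\|\partial_ig\|_2\le CN^{-1}\delta^{1+s/2}\sum_k2^{-k}$. Altogether,

$$\|\nabla g\|_2^2\le C\delta^{2+s}/N .$$

Suppose $\beta_2<\beta_3$, and take $\delta=(\log T/T)^{1/(2+s)}$. Then

$$N\ge(\beta_2^{-1}-\beta_3^{-1})\log_2(1/\delta)\ge c\log T .$$

The exponent in (12) is again bounded, so $\mathcal R_T(\Sigma_B)\ge c\,(\log T/T)^\theta$. $\blacksquare$

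## 4. Two remarks on the class of drifts

**Why we work in $\Sigma_B$.** The class $\Sigma$ of [1] lets the constants in the drift condition depend on $b$. If this is read literally, the minimax risk over $\Sigma$ does not even tend to zero.

To see this, take $v\in\mathbb R^d$ and $\pi_1=\frac12(\pi_0+\pi_0(\cdot-v))$. This density is tame and lies in $\mathcal H(\beta,L)$. Its drift is

$$b_1=(1-\omega)\,b_0+\omega\,b_0(\cdot-v),\qquad\omega=\frac{\pi_0(\cdot-v)}{2\pi_1}\in(0,1),$$

which belongs to $\Sigma$ by (7) and Lemma 2. As $|v|\to\infty$, we have $\omega\to0$ pointwise and $\pi_1(x_0)\to\pi_0(x_0)/2$. Lemma 1 and dominated convergence give

$$\mathcal R_T(\Sigma)\ge\pi_0(x_0)^2/32\qquad\text{for every }T .$$

So the statement with statistical content is the one with constants independent of $T$. That is what the construction in [1] addresses, and what Section 3 proves.

**Uniform Lipschitz constants.** If $\beta_2\ge2$, Theorem 1 remains true when $\|\nabla b\|_\infty\le B$ is added to the definition of $\Sigma_B$. Indeed, the derivatives of $g$ up to order two are then at most $C\delta/h_2^2\le C$. Differentiating (8) gives

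$$\partial_i(b_1-b_0)=\frac{J\partial_ig-\partial_i(gb_0)-(b_1-b_0)\,\partial_i(\pi_0+g)}{\pi_0+g},$$

and each term is uniformly bounded by (6) and the argument of Step 3.

## 5. The companion upper bound

This section is independent of Theorem 1. The upper bound in [1] allows state-dependent diffusion and jump coefficients. It uses the model only through two earlier results [2, Lemmas 1 and 2], which [1] invokes under its Assumptions A1–A3. They say that, for some $\alpha\in(0,2)$ and $C,\lambda_0,\rho>0$, the transition density and the semigroup satisfy

$$p_t(x,y)\le C\Big(t^{-d/2}e^{-\lambda_0|x-y|^2/t}+\frac t{(\sqrt t+|x-y|)^{d+\alpha}}\Big),\qquad0<t\le1,\tag{H}$$

$$\|P_tf-\pi(f)\|_{L^1(\pi)}\le Ce^{-\rho t}\|f\|_\infty,\qquad t>0.\tag{M}$$

We use the same two inputs and the same covariance method. The argument is shorter because both terms of (H) are handled at once.

Let $K$ be a bounded kernel supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,k_d$. For $h\in(0,\frac12)^d$, put

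$$f(y)=\prod_i\frac1{h_i}K\Big(\frac{x_{0,i}-y_i}{h_i}\Big),\qquad\hat\pi_h=\frac1T\int_0^Tf(X_t)\,dt,\qquad\ell=\sum_i|\log h_i|.$$

**Theorem 2.** *Let $X$ be a stationary Markov process in $\mathbb R^d$, $d\ge3$, satisfying (H) and (M). Suppose its invariant density $\pi$ lies in $\mathcal H(\beta,L)$, where $0<\beta_1\le\dots\le\beta_d$. Then*

$$\mathbb E\big(\hat\pi_h-\pi(x_0)\big)^2\le C\sum_ih_i^{2\beta_i}+\frac{C\,\ell}{T\,h_3\cdots h_d}.$$

*A suitable $h$ gives risk $O((\log T/T)^\theta)$. If $\beta_2=\beta_3$, a suitable $h$ gives risk $O(T^{-\theta})$.*

This contains [1, Theorem 1], where the logarithm is removed only in the isotropic case. The criterion $\beta_2=\beta_3$ is that of [3]. As in [1], the constants depend on those in (H) and (M); uniformity over $\Sigma_B$ is not claimed.

*Proof.* Smoothing one coordinate at a time and applying Taylor's formula bounds the bias by $C\sum_ih_i^{\beta_i}$.

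For the variance, let $\chi(t)=\operatorname{Cov}(f(X_0),f(X_t))$. Since $\pi$ is bounded, $\pi(|f|)\le C$, and so $|\chi(t)|\le C\|P_tf\|_\infty$. For $t\le1$, each term in (H) is at most

$$Ct^{-d/2}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{-d-\alpha}\le C\prod_i\frac1{\sqrt t}\,q\Big(\frac{x_i-y_i}{\sqrt t}\Big),\qquad q(u)=(1+|u|)^{-1-\alpha/d}.$$

Both $q$ and $K$ are bounded and integrable. Therefore

$$\|P_tf\|_\infty\le C\prod_i(h_i\vee\sqrt t)^{-1},\qquad t\le1 .$$

For $t\ge1$ we have $\|P_tf\|_\infty\le\|P_1f\|_\infty\le C$. Since $\|f\|_\infty\le Ce^\ell$, this and (M) give $|\chi(t)|\le C\min(1,e^{2\ell-\rho t})$. Hence

$$T\operatorname{Var}\hat\pi_h\le2\int_0^\infty|\chi|\le C(I+\ell),\qquad I=\int_0^1\prod_i(h_i\vee\sqrt t)^{-1}dt .$$

The stated inequality follows from

$$h_3\cdots h_d\;I\le\int_0^1\frac{dt}{(h_1h_2)\vee t}=1+\log\frac1{h_1h_2}\le C\ell .$$

If $h_2=h_3$, we also have

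$$h_3\cdots h_d\;I\le h_3\int_0^\infty\frac{dt}{\sqrt t\,(h_3^2\vee t)}=4 .$$

Take $h_i=\delta^{1/\beta_i}$. The risk is at most $C\big(\delta^2+T^{-1}\delta^{-s}\log(1/\delta)\big)$, and we choose $\delta=(\log T/T)^{1/(2+s)}$. If $\beta_2=\beta_3$, the second bound on $I$ and $\ell\le C\delta^{-s}$ remove the logarithm, and we choose $\delta=T^{-1/(2+s)}$. $\blacksquare$

## References

1. C. Amorino, *Rate of estimation for the stationary distribution of jump-processes over anisotropic Holder classes*, Electron. J. Stat. 15 (2021), 5067–5116. Numbering follows arXiv:2011.11994.
2. C. Amorino and A. Gloter, *Invariant density adaptive estimation for ergodic jump diffusion processes over anisotropic classes*, J. Statist. Plann. Inference 213 (2021), 106–129.
3. C. Amorino and A. Gloter, *Minimax rate of estimation for invariant densities associated to continuous stochastic differential equations over anisotropic Hölder classes*, arXiv:2110.02774.
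4. C. Amorino and E. Nualart, *Optimal convergence rates for the invariant density estimation of jump-diffusion processes*, ESAIM Probab. Stat. 26 (2022), 126–151.
5. S. Delattre, A. Gloter and N. Yoshida, *Rate of estimation for the stationary distribution of stochastic damping Hamiltonian systems with continuous observations*, Ann. Inst. Henri Poincaré Probab. Stat. 58 (2022).
6. V. Knopova, Y. Mokanu and R. L. Schilling, *Invariant measures of Lévy-driven stochastic differential equations*, arXiv:2606.25336.
7. D. Oechsler, *Lévy Langevin Monte Carlo*, arXiv:2303.07743.
8. A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.
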